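# Sharp continuity and C⁰ upper semicontinuity of the Yamabe constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Große and Nardmann proved that the Yamabe constant of an arbitrary $n$-manifold is continuous in the fine $C^2$ topology, and upper semicontinuous in the compact-open $C^2$ topology. We prove continuity, with a Lipschitz estimate, in the fine $C^0\cap W^{1,n}$ topology, and hence in the fine $C^1$ topology. This is optimal on both the Sobolev and the Hölder scale. We then prove that upper semicontinuity needs no derivatives at all: it holds under locally uniform convergence of metrics. The same argument extends Gromov's $C^0$ limit theorem to spectral lower bounds for $-c\Delta+R$, in the sharp range $0\le c\le 4(n-1)/(n-2)$. The main tool is a solution of the gradient flow of the Einstein–Hilbert functional as a forward–backward boundary value problem.

## 1. Introduction

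Manifolds and metrics are smooth, manifolds have no boundary, and $n\ge3$. Put $p=\frac{2n}{n-2}$ and $a=\frac{4(n-1)}{n-2}$. For a metric $g$ on $M^n$ with scalar curvature $R_g$, and a nonempty open set $U\subset M$, let
$$Q_g(v)=\int_M\big(a|dv|_g^2+R_gv^2\big)d\mu_g,\qquad E_g(v)=\frac{Q_g(v)}{\|v\|_{L^p(g)}^2},\qquad Y_U(g)=\inf_v E_g(v).$$
The infimum is over nonzero $0\le v\in C_c^\infty(U)$. One always has $Y_U(g)\le Y(S^n)$, the value for the round sphere. For noncompact $M$, the Yamabe constant at infinity is $\overline Y_M(g)=\lim_j Y_{M\setminus K_j}(g)$, where $(K_j)$ is a compact exhaustion.

Unmarked norms, integrals, curvatures and covariant derivatives refer to $g$, and $\Delta=\operatorname{tr}\nabla^2$.

Fix a locally finite cover of $M$ by compact coordinate balls $D_l$. For a function space $\mathcal X$, the *fine $\mathcal X$ topology* has the basic neighbourhoods $\{h:\|h-g\|_{\mathcal X(D_l)}<\epsilon_l\text{ for all }l\}$, with arbitrary $\epsilon_l>0$.

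### Previous results

The main theorem of Große and Nardmann [GN, Theorem 1.4] says that $Y_M$ is continuous in the fine $C^2$ topology. They also prove that $\overline Y_M$ is locally constant in that topology, and that $Y_M$ is upper semicontinuous in the compact-open $C^2$ topology. I know of no later improvement for general manifolds.

On closed manifolds, $C^2$ continuity is due to Bérard Bergery [BB]. Uniform convergence of both the metrics and their scalar curvatures suffices [Ko, Fact 1.4]. Bär and Dahl [BD, Lemma 3.4] proved that the eigenvalues of the conformal Laplacian are $C^1$-continuous. Hamanaka [Hk] proved limit theorems for the total scalar curvature, and for lower bounds on $Y_M$, under Sobolev convergence. All these results require control of derivatives of the metric.

For $C^0$ convergence, Gromov [Gr] and Bamler [Ba] showed that *pointwise* lower bounds on scalar curvature pass to the limit. Refinements, including quantitative versions and convergence in integral norms or in measure, are studied in [BG, MY1, Le, MY3]. Mazurowski and Yao [MY2, §1.2] ask for a spectral version, in particular whether $\lambda_1(-\Delta+R/2)$ is $C^0$ upper semicontinuous. Chai [Ch, §1] raises the corresponding question for general coefficients.

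### New results

For a continuous weight $\omega:M\to[1,\infty)$, put
$$d_U(h)=\|\omega\,(h-g)\|_{L^\infty(U)}+\|\omega\,\nabla h\|_{L^n(U)}.$$

**Theorem 1 (sharp continuity).** *Let $M$ be any nonempty $n$-manifold.*

**(a)** *If $Y_M(g)>-\infty$, there is a weight $\omega$ such that, for all nonempty open $U\subset M$ and all metrics $h$ with $d_U(h)\le1$,*
$$|Y_U(h)-Y_U(g)|\le d_U(h).$$

**(b)** *In the fine $C^0\cap W^{1,n}$ topology, and hence in the fine $C^1$ topology, $Y_M$ is continuous. For noncompact $M$, $\overline Y_M$ is locally constant in these topologies.*

**(c)** *For every $g$ there are metrics $h_j$, equal to $g$ outside balls shrinking to a point, such that $h_j\to g$ in $C^{0,\alpha}$ for all $\alpha<1$ and in $W^{1,q}$ for all $q<n$, while $Y_M(h_j)\to-\infty$.*

Part (c) is a failure of lower semicontinuity. Our principal result is that upper semicontinuity survives far below this threshold.

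Let $\varepsilon_n>0$ be the dimensional constant of Theorem 5 below. Write $h_i\rightsquigarrow g$ if, for each compact $K$,
$$\sup_K|h_i-g|\le\varepsilon_n\ \text{ for large }i,\qquad \|h_i-g\|_{L^2(K)}\to0 .$$
Locally uniform convergence implies $h_i\rightsquigarrow g$.

**Theorem 2 ($C^0$ upper semicontinuity).** *If $h_i\rightsquigarrow g$, then $\limsup_iY_M(h_i)\le Y_M(g)$. In particular, on every manifold, $Y_M$ is upper semicontinuous in the compact-open $C^0$ topology. If $M$ is closed and connected, then*
$$Y_M(h)\le Y_M(g)+C(g)\,\|h-g\|_{L^2}\qquad\text{whenever }\ \sup|h-g|\le\varepsilon_n .$$

No curvature bound on $h_i$ or $h$ is assumed. This gives a second strengthening of the Große–Nardmann theorem.

**Corollary 3.** *For every $g$ and every neighbourhood $\mathcal O$ of $Y_M(g)$ in $[-\infty,\infty)$, there is a continuous function $\delta>0$ on $M$ such that $|h-g|\le\delta$ and $R_h\ge R_g-\delta$ imply $Y_M(h)\in\mathcal O$.*

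**Theorem 4 (spectral $C^0$ limit theorem).** *Let $0\le c\le a$, let $f\in C^0(M)$, and let $h_i\rightsquigarrow g$. If $-c\Delta_{h_i}+R_{h_i}\ge f$ as quadratic forms on $C_c^\infty(M)$ for all $i$, then $-c\Delta_g+R_g\ge f$. For every $c>a$ this is false, even for uniform convergence to a flat torus.*

The case $c=2$ with constant $f$ answers the question of Mazurowski and Yao in all dimensions $n\geq 3$. For closed $M$, constant $f$, uniform convergence and $c\le4$, one could also argue from the monotonicity of $\lambda_1$ under Ricci flow [Pe, Ca] together with [Si]. That argument does not reach the conformal Laplacian, since $a>4$.

Theorem 2 and the positive part of Theorem 4 follow from the next statement.

**Theorem 5 (conformal correction).** *There is $\varepsilon_n\in(0,\frac12)$ with the following property. Let $(M^n,g)$ be closed, let $h$ be a metric with $\sup|h-g|\le\varepsilon_n$, and put $\eta=\|h-g\|_{L^2}$. Then there is a smooth function $u>0$ such that $\|u^p-1\|_{L^2}\le C(n)\eta$ and*
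$$Q_h(uv)\le Q_g(v)+C(g,v)\,\eta\qquad\text{for all }0\le v\in C^\infty(M).$$

### Method and credits

Theorem 1 combines the classical first-order form of the Einstein–Hilbert action, as used in [LL], with a weighted coercivity estimate. Part (c) is a quantitative instance of the flexibility found by Lohkamp [Lo].

For Theorem 5 we use the gradient flow of the total scalar curvature. As Hamilton observed [Ha], its initial value problem is ill posed, because the conformal factor obeys a backward heat equation. We therefore prescribe the conformal class at the initial time and a conformal factor at the final time. Boundary conditions of this type have been considered in Euclidean gravity by Ross and Wiseman [RW], and the resulting system resembles Perelman's [Pe]. We solve it with bounds that depend only on $\sup|h-g|$, using Carleson-type norms modelled on those of Koch–Tataru and Koch–Lamm [KT, KL]. The initial conformal factor is an output of the construction, and it provides $u$.

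## 2. The first-order formula

Let $h=g+m$ with $|m|\le\frac12$. Let $\Gamma=\nabla^h-\nabla$, so that $|\Gamma|\le C|\nabla m|$. The formula for the change of curvature under a change of connection gives
$$R_h=\operatorname{div}_hZ+h^{ij}\big(\mathrm{Ric}_{ij}+\Gamma^l_{jq}\Gamma^q_{il}-\Gamma^l_{lq}\Gamma^q_{ij}\big),\qquad Z^l=h^{ij}\Gamma^l_{ij}-h^{il}\Gamma^j_{ij}.\tag{1}$$
Multiply by $v^2$ and integrate the divergence by parts. This gives
$$|Q_h(v)-Q_g(v)|\le C(n)\int\Big(|m||dv|^2+|\nabla m||v||dv|+\big(|\nabla m|^2+|m||\mathrm{Ric}|\big)v^2\Big).\tag{2}$$
Here $|m|\le\frac12$ is needed only on $\operatorname{supp}v$.

We also have $\frac{d\mu_h}{d\mu_g}Z=\operatorname{div}m-\nabla\operatorname{tr}m+O(|m||\nabla m|)$. Integrating the linear term by parts once more gives, for closed $M$ and smooth $\varphi$,
$$\Big|\int\varphi R_h\,d\mu_h-\int\varphi R_g\,d\mu_g\Big|\le C(g,\varphi)\int\big(|m|+|\nabla m|^2\big).\tag{3}$$

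## 3. Proof of Theorem 1

### Part (a)

Put $\Lambda=1+|Y_M(g)|$. For $0\le v\in C_c^\infty(M)$ let
$$N(v)=Q_g(v)+\Lambda\|v\|_p^2\ \ge\ \|v\|_p^2 .$$
Given a compact set $K$, choose smooth $\chi,\psi\ge0$ with $\chi^2+\psi^2=1$, where $\chi$ has compact support and equals $1$ near $K$. Then
$$Q_g(v)=Q_g(\chi v)+Q_g(\psi v)-a\int(|d\chi|^2+|d\psi|^2)v^2\ \ge\ a\int_K|dv|^2-C_K\|v\|_p^2 .$$
We used $Q_g(\psi v)\ge-\Lambda\|v\|_p^2$, and Hölder's inequality on $\operatorname{supp}\chi$. Hence $\int_K|dv|^2\le C'_KN(v)$. Summing over a partition of unity with sufficiently small coefficients, we get a continuous $b:M\to(0,1]$, independent of $v$, such that
$$\int b\,|dv|^2\le N(v).\tag{4}$$

Choose a continuous $\omega_0\ge1/b$ with $\|\mathrm{Ric}/\omega_0\|_{n/2}\le1$. Let $m=h-g$, and suppose that
$$e:=\|\omega_0m\|_{L^\infty(U)}+\|\omega_0\nabla m\|_{L^n(U)}\le\tfrac12 .$$
Let $v$ be supported in $U$, with $\|v\|_p=1$. Since $\frac1n+\frac1p+\frac12=1$, inequalities (2) and (4) and Hölder's inequality give $|Q_h(v)-Q_g(v)|\le Ce\,N(v)$. Also $\|v\|_{L^p(h)}^{-2}=1+O(e)$ and $|Q_g(v)|\le2\Lambda N(v)$. Therefore
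$$(1-C\Lambda e)\big(E_g(v)+\Lambda\big)\le E_h(v)+\Lambda\le(1+C\Lambda e)\big(E_g(v)+\Lambda\big).$$
If $C\Lambda e\le1$, taking infima gives
$$|Y_U(h)-Y_U(g)|\le C\Lambda\big(Y(S^n)+\Lambda\big)e.$$
So (a) holds with $\omega$ a large constant multiple of $\omega_0$.

We record a variant for later use. The form $\int(a|dv|_h^2+R_gv^2)\,d\mu_h$ differs from $Q_g(v)$ by at most $C\|\omega_0m\|_\infty N(v)$. Apply the argument above to this form, and estimate $\int(R_h-R_g)v^2d\mu_h$ by Hölder's inequality. For $\|\omega m\|_\infty\le1$ this gives
$$Y_M(h)\ge Y_M(g)-\|\omega m\|_\infty-\|(R_h-R_g)_-\|_{L^{n/2}(h)}.\tag{5}$$

### Part (b)

Suppose $Y_M(g)>-\infty$, and let $0<\epsilon\le1$. Choose a fine neighbourhood on which the ball $D_l$, $l\geq1$, contributes at most $2^{-l}\epsilon$ to $d_M(h)$. For $h$ in this neighbourhood, $d_M(h)\le\epsilon$ and $d_{M\setminus K_j}(h)\to0$. By (a), $|Y_M(h)-Y_M(g)|\le\epsilon$, and $\overline Y_M(h)=\overline Y_M(g)$ if $M$ is noncompact.

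Suppose $Y_M(g)=-\infty$. Then $M$ is noncompact, and $\overline Y_M(g)=-\infty$ by [GN, Theorem 1.7(3)]. Choose $v_j$ supported in $M\setminus K_j$ with $E_g(v_j)<-j$. The supports form a locally finite family. By (2), all the inequalities $E_h(v_j)<-j$ therefore hold on a single fine $C^0\cap W^{1,n}$ neighbourhood of $g$. On it, $Y_M=\overline Y_M=-\infty$.

### Part (c)

Near a point $x_0$, choose a function $s$ with $|ds|\ge1$ and an orthonormal coframe $e^1,\dots,e^n$ with $\nu:=e^n=ds/|ds|$. For small $r$, let $0\le\chi\le1$ be a cutoff supported in $B(x_0,2r)$ and equal to $1$ on $B(x_0,r)$. Put $L=r^{-1}\log(1/r)$ and
$$f=\frac L\lambda\,\chi\sin(\lambda s),\qquad h=\exp(2f)\,(e^1)^2+\exp(-2f)\,(e^2)^2+\sum_{i\ge3}(e^i)^2 .$$
Extend $h$ by $g$. Note that $d\mu_h=d\mu_g$.

Fix $r$ and let $\lambda\to\infty$. With $\Pi=(e^1)^2-(e^2)^2$ and $\sigma=L\chi|ds|\cos(\lambda s)$, we have $h-g=O(\lambda^{-1})$ and
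$$\Gamma^l_{ij}=\sigma\big(\nu_i\Pi_{jl}+\nu_j\Pi_{il}-\nu_l\Pi_{ij}\big)+O(\lambda^{-1}).$$
All traces of the leading term vanish. Thus $Z=O(\lambda^{-1})$, and the quadratic term in (1) equals $-2\sigma^2+O(\lambda^{-1})$. By the Riemann–Lebesgue lemma,
$$\lim_{\lambda\to\infty}Q_h(v)=Q_g(v)-L^2\int\chi^2|ds|^2v^2 .$$

Take for $v$ a rescaled bump function in $B(x_0,r)$, with $\|v\|_p=1$, $Q_g(v)\le C$ and $\int v^2\ge r^2/C$. For $\lambda=\lambda(r)\ge\exp L$ large enough,
$$Y_M(h)\le C-C^{-1}\log^2(1/r),\qquad |h-g|\le CL/\lambda,\qquad|\nabla h|\le CL,$$
with $C$ independent of $r$. Hence $\|h-g\|_{C^{0,\alpha}}\le CL\lambda^{\alpha-1}$ and $\|h-g\|_{W^{1,q}}\le CLr^{n/q}$. Both tend to $0$ as $r\to0$ when $\alpha<1$ and $q<n$. ∎

## 4. A boundary value problem for the Einstein–Hilbert flow

In Sections 4 and 5, $M$ is closed. Theorem 5 is unaffected by multiplying $g$ and $h$ by the same constant. So we assume that $\operatorname{inj}(g)\ge10$ and $|\nabla^j\mathrm{Rm}|\le1$ for $j\le5$. **In this section all constants depend only on $n$.** Put $\kappa=n-2$.

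### 4.1 The equations

The unknowns are a time-dependent metric $\gamma=g+k$ and a time-dependent function $w$. Let $W^l=\gamma^{ij}(\nabla^\gamma-\nabla)^l_{ij}$ be the DeTurck vector field. Consider the system
$$\begin{aligned}\partial_t\gamma&=-2\mathrm{Ric}_\gamma+\mathcal L_W\gamma-2\kappa\,dw\otimes dw,\\ \partial_tw&=-\kappa\Delta_\gamma w+\tfrac12R_\gamma-\tfrac{\kappa(n-1)}2|dw|_\gamma^2+W(w).\end{aligned}\tag{6}$$

Let $G=e^{2w}\gamma$, and let $S=\mathrm{Ric}_G-\frac12R_GG$ be its Einstein tensor. The conformal change formulas give
$$S=\mathrm{Ric}_\gamma-\kappa\big(\nabla_\gamma^2w-dw\otimes dw\big)+\Big(-\tfrac12R_\gamma+\kappa\Delta_\gamma w+\tfrac{\kappa(n-3)}2|dw|_\gamma^2\Big)\gamma .$$
For $X=W-\kappa\operatorname{grad}_\gamma w$ we have
$$e^{-2w}\mathcal L_XG=\mathcal L_W\gamma-2\kappa\nabla_\gamma^2w+2\big(W(w)-\kappa|dw|_\gamma^2\big)\gamma .$$
Since $e^{-2w}\partial_tG=\partial_t\gamma+2(\partial_tw)\gamma$, the system (6) implies
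$$\partial_tG=-2e^{2w}S+\mathcal L_XG.\tag{7}$$

We next record the structure of (6). Put $\xi=(\nabla k,\nabla w)$. The letter $F$ denotes various universal tensors built from $g$, $\gamma$ and their inverses; they are smooth functions of $k$ for $|k|\le\frac12$. The standard Ricci–DeTurck computation [Sh, §2] gives
$$-2\mathrm{Ric}_\gamma+\mathcal L_W\gamma=\gamma^{ij}\nabla_i\nabla_jk+F*\nabla k*\nabla k+F*\mathrm{Rm}.$$
By (1),
$$R_\gamma=\operatorname{div}(F*\nabla k)+F*\nabla k*\nabla k+F*\mathrm{Rm}.$$
Also $\Delta_\gamma w=\gamma^{ij}\nabla_i\nabla_jw-W(w)$. Finally, for $z=k$ or $z=w$,
$$\gamma^{ij}\nabla_i\nabla_jz=\Delta z+\nabla_i\big((\gamma^{ij}-g^{ij})\nabla_jz\big)+F*\nabla k*\nabla z.$$
Thus (6) takes the form
$$\partial_tk-\Delta k=\operatorname{div}A_1+B_1,\qquad\partial_tw+\kappa\Delta w=\operatorname{div}A_2+B_2,\tag{8}$$
where
$$A_1=F*k*\nabla k,\qquad A_2=F*\nabla k+F*k*\nabla w,\qquad B_i=F*\xi*\xi+F*\mathrm{Rm}.\tag{9}$$
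The function $w$ enters only through its derivatives. This matters because we will have no uniform bound on $\sup|w|$.

### 4.2 Linear estimates

We work on $I=[\tau,T]$, where $0<4\tau\le T\le1$. Starting at $\tau>0$ lets us use ordinary Hölder spaces. All estimates will be independent of $\tau$ and $T$.

Put $I_t=I\cap[t/2,2t]$. Let $[f]_t$ be the Hölder seminorm of exponent $\frac12$ on $M\times I_t$ for the parabolic distance $d(x,y)+|s-s'|^{1/2}$. Tensors are compared by parallel transport, for $d(x,y)\le1$. For a tensor $f$ and a function $\phi\ge0$ on $M\times I$, define
$$|f|_j=\sup_{t\in I}t^{j/2}\Big(\sup_{M\times I_t}|f|+t^{1/4}[f]_t\Big),\qquad \mathcal C(\phi)=\sup_{x\in M,\,t\in I}t^{-n/2}\int_\tau^t\!\!\int_{B(x,\sqrt t)}\phi .$$
Then set
$$\begin{aligned}\|z\|_*&=|\nabla z|_1+|\nabla^2z|_2+|\partial_tz|_2+\mathcal C(|\nabla z|^2)^{1/2},\qquad\quad\|k\|=\sup|k|+\|k\|_*,\\ \|(A,B)\|&=|A|_1+|\nabla A|_2+|B|_2+\mathcal C(|A|^2)^{1/2}+\mathcal C(|B|).\end{aligned}$$
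For fixed $I$, the norm $\|k\|$ is equivalent to the norm of $C^{2+\frac12,1+\frac14}(M\times I)$. The same holds for $\|w\|_*$ on functions with $w(T)=0$. So both spaces are complete.

We use three standard facts.

**(i) Heat kernel bounds.** The kernel $H_s$ of $P_s=e^{s\Delta}$, acting on functions or on 2-tensors, satisfies
$$|H_s|+\sqrt s\,\big(|\nabla_xH_s|+|\nabla_yH_s|\big)\le Cs^{-n/2}e^{-d(x,y)^2/(Cs)}\qquad(0<s\le n).$$
This follows from the scalar bound of [LY], Kato's inequality and interior estimates. Consequently $\|P_sf\|_\infty+\sqrt s\|\nabla P_sf\|_\infty\le C\|f\|_\infty$. For functions, also $\|P_sf-f\|_\infty\le C\sqrt s\|\nabla f\|_\infty$.

**(ii) Schauder theory** [LSU, Chapter IV]. The linear problems below have unique solutions in $C^{2+\frac12,1+\frac14}$. Rescale the local Schauder estimates to length $\sqrt t$. They bound the contribution of $B(x,\sqrt t)\times I_t$ to $|\nabla z|_1+|\nabla^2z|_2+|\partial_tz|_2$ by a constant times the sum of:

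- the supremum of $|z|$ on $B(x,2\sqrt t)\times(I\cap[t/4,4t])$;
- the norm $|\cdot|_2$ of the source;
- the rescaled $C^3$ norm of the prescribed data, if this larger cylinder reaches the time at which they are prescribed.

**(iii) Covering.** A maximal $\sqrt t$-separated set has at most $Ce^{Cj}$ points in $B(x,j\sqrt t)$. Hence, for each $c_0>0$,
$$\int_\tau^t\!\!\int_Me^{-c_0d(x,\cdot)^2/t}\phi\le C(n,c_0)\,t^{n/2}\,\mathcal C(\phi).$$

**Lemma 6.**

**(a)** *The solution of $\partial_tk-\Delta k=\operatorname{div}A+B$ with $k(\tau)=k_0$ satisfies*
$$\|k\|\le C\Big(\|(A,B)\|+\sum_{j=0}^3\tau^{j/2}\sup|\nabla^jk_0|\Big).$$

**(b)** *The solution of $\partial_tw+\kappa\Delta w=\operatorname{div}A+B$ with $w(T)=0$ satisfies $\|w\|_*\le C\|(A,B)\|$.*

*Proof.* Normalize the data to have norm at most $1$. Put $f=\operatorname{div}A+B$. Then $|f|_2\le C$, and in particular $|f(s)|\le C/s$.

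In the estimates for $\mathcal C$ we fix $x\in M$ and $r^2\in I$. We take a cutoff $0\le\zeta\le1$ that equals $1$ on $B(x,r)$, is supported in $B(x,2r)$, and has $|\nabla\zeta|\le2/r$. In this proof $\iint$ denotes the integral over $M\times[\tau,r^2]$.

(a) We have $k(t)=P_{t-\tau}k_0+\int_\tau^tP_{t-s}f(s)\,ds$. The first term is bounded by $C$, and so is the part of the integral with $s\ge t/2$. In the part with $s\le t/2$, integrate the divergence by parts. By (i), this part is bounded at a point $x$ by
$$C\int_\tau^t\!\!\int_Me^{-d(x,\cdot)^2/(Ct)}\Big(t^{-(n+1)/2}|A|+t^{-n/2}|B|\Big).$$
This is at most $C$, by (iii) and Cauchy–Schwarz. So $\sup|k|\le C$, and (ii) bounds the Hölder norms.

Now pair the equation with $\zeta^2k$, integrate by parts, and use $|k|\le C$ and Young's inequality. We obtain
$$\iint\zeta^2|\nabla k|^2\le C\int\zeta^2+C\iint\big(|\nabla\zeta|^2+\zeta^2|A|^2+\zeta^2|B|\big)\le Cr^n .$$
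This proves (a).

(b) For $t\le t'$ in $I$,
$$w(t)=P_{\kappa(t'-t)}w(t')-\int_t^{t'}P_{\kappa(s-t)}f(s)\,ds.\tag{10}$$
Taking $t'=T$ gives
$$|\nabla w(t)|\le C\int_t^\infty(s-t)^{-1/2}s^{-1}ds\le Ct^{-1/2}.$$
Then (10) and (i) give $|w(t)-w(t')|\le C$ for $t\le t'\le16t$. So $w$ has bounded oscillation on each of the larger cylinders in (ii). Apply (ii) to $w$ minus one of its values on the cylinder, choosing the value $0$ if the cylinder reaches time $T$. This gives
$$|\nabla w|_1+|\nabla^2w|_2+|\partial_tw|_2\le C.$$

It remains to bound $\mathcal C(|\nabla w|^2)$. Put $\tilde w=w-w(x,r^2)$. By the bounds just proved, $|\tilde w|\le C(1+\log(r^2/t))$ on $B(x,2r)\times[\tau,r^2]$. The function $z=\zeta\tilde w$ solves $\partial_tz+\kappa\Delta z=\operatorname{div}\tilde A+\tilde B$, where
$$\tilde A=\zeta A+\kappa\tilde w\nabla\zeta,\qquad\tilde B=\zeta B+\langle\kappa\nabla w-A,\nabla\zeta\rangle .$$
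The logarithm is square integrable, $t|B|^2\le|B|$, and $t(|\nabla w|^2+|A|^2)\le C$. Therefore
$$\int z(r^2)^2+\iint|\tilde A|^2+\iint t|\tilde B|^2\le Cr^n.\tag{11}$$

On $[\tau,r^2]$ write $z=z_1+z_2$. Here $z_1$ has final value $z(r^2)$ and source $\operatorname{div}\tilde A$, while $z_2$ has final value $0$ and source $\tilde B$. The usual energy inequality and (11) give $\iint|\nabla z_1|^2\le Cr^n$.

For $z_2$, put $\ell(s)=\sqrt s\,\|\tilde B(s)\|_{L^2}$ on $[\tau,r^2]$, and $\ell=0$ elsewhere. The spectral theorem gives $\|\nabla P_s\|_{L^2\to L^2}\le s^{-1/2}$. Hence
$$\|\nabla z_2(t)\|_{L^2}\le\int_t^\infty\frac{\ell(s)\,ds}{\sqrt{s(s-t)}}=\int_1^\infty\frac{\ell(\lambda t)\,d\lambda}{\sqrt{\lambda(\lambda-1)}} .$$
By Minkowski's inequality and (11),
$$\Big(\iint|\nabla z_2|^2\Big)^{1/2}\le\|\ell\|_{L^2(0,\infty)}\int_1^\infty\frac{d\lambda}{\lambda\sqrt{\lambda-1}}\le Cr^{n/2}.$$
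Since $\nabla z=\nabla w$ on $B(x,r)$, this proves (b). ∎

### 4.3 Existence

**Proposition 7.** *Suppose that $\varepsilon=\sup|h-g|$ is positive and smaller than a dimensional constant, and let $0<T\le\varepsilon$. Then for some $\tau\in(0,T/4]$ the system (6) has a smooth solution on $M\times[\tau,T]$ with*
$$\gamma(\tau)=h,\qquad w(T)=0,\qquad\|k\|+\|w\|_*\le C\varepsilon .$$

*Proof.* The tensor $k_0=h-g$ is smooth. So we can choose $\tau\le T/4$ with $\sum_{j=1}^3\tau^{j/2}\sup|\nabla^jk_0|\le\varepsilon$. Given $(k,w)$ with $w(T)=0$, form the sources (9). Let $\Psi(k,w)$ be the pair of solutions given by Lemma 6, with initial value $k_0$ and final value $0$ respectively.

The definitions of the norms give
$$|f*f'|_{i+j}\le C|f|_i|f'|_j,\qquad\mathcal C(|f||f'|)^2\le\mathcal C(|f|^2)\,\mathcal C(|f'|^2),\qquad|\mathrm{Rm}|_2+\mathcal C(|\mathrm{Rm}|)\le CT,$$
and $|k|_0\le C\|k\|$. For $\|k\|,\|k'\|\le\frac12$ they also give $|F(k)|_0\le C$ and $|F(k)-F(k')|_0\le C\|k-k'\|$.

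Consider two pairs $(k,w)$ and $(k',w')$, each satisfying $\|k\|+\|w\|_*\le\delta\le\frac12$. Put $D=\|k-k'\|+\|w-w'\|_*$. Apart from the term $F*\nabla k$ in $A_2$, every term in (9) is at least quadratic or contains $\mathrm{Rm}$. Hence
$$\begin{aligned}\|(A_1-A_1',B_1-B_1')\|&\le C(\delta+T)D,\\ \|(A_2-A_2',B_2-B_2')\|&\le C\|k-k'\|+C(\delta+T)D .\end{aligned}$$

Use the norm $\|k\|+\theta\|w\|_*$ with $0<\theta\le1$. By Lemma 6, on the ball of radius $\varrho\le\theta/2$ about $0$, the map $\Psi$ has Lipschitz constant at most
$$C\theta+C\theta^{-2}(\varrho+T).$$
Moreover, $\Psi(0,0)$ has norm at most $C_0\varepsilon$. Fix $\theta=\theta(n)$ with $C\theta\le\frac14$, and take $\varrho=2C_0\varepsilon$. For small $\varepsilon$, $\Psi$ is a $\frac12$-contraction of the closed ball into itself. Its fixed point solves (6) and satisfies the stated bound.

For smoothness, note that $\partial_tk-\gamma^{ij}\nabla_i\nabla_jk$ is a smooth function of $(x,k,\nabla k,\nabla w)$. Likewise $\partial_tw+\kappa\gamma^{ij}\nabla_i\nabla_jw$ is a smooth function of $(x,k,\nabla k,\nabla^2k,\nabla w)$. The data at both ends are smooth. Schauder theory thus gains one derivative first for $k$ and then for $w$, and this can be repeated. ∎

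### 4.4 An exponentially weighted energy estimate

The next lemma replaces the missing bound on $\sup|w|$. Let $V=\operatorname{vol}(M,g)$ and $\eta=\|h-g\|_{L^2}$. From now on we choose
$$T=\eta/\sqrt V\le\varepsilon .$$

**Lemma 8.** *There is $\beta=\beta(n)\ge2n$ such that, for $\varepsilon$ smaller than a dimensional constant, the solution of Proposition 7 and the weight $\rho=\cosh(\beta w)$ satisfy*
$$\sup_t\int(\rho-1)+\sup_t\int\rho|k|^2+\int_\tau^T\!\!\int\rho|\xi|^2\le C\eta^2 .$$

*Proof.* Call the first two terms $\mathcal E_w$ and $\mathcal E_k$. Put $\mathcal D_w=\int_\tau^T\!\int\rho|\nabla w|^2$ and $\mathcal D_k=\int_\tau^T\!\int\rho|\nabla k|^2$. All four quantities are finite. By (9) and $|k|\le C\varepsilon$,
$$|A_1|\le C\varepsilon|\nabla k|,\qquad|A_2|\le C|\nabla k|+C\varepsilon|\nabla w|,\qquad|B_i|\le C(|\xi|^2+1).$$

*The backward equation.* By (8), for small $\varepsilon$,
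$$\begin{aligned}\frac d{dt}\int\rho&=\int\beta^2\rho\big(\kappa|\nabla w|^2-\langle A_2,\nabla w\rangle\big)+\int\beta\sinh(\beta w)B_2\\ &\ge\Big(\frac{\beta^2}2-C\beta\Big)\int\rho|\nabla w|^2-C\beta^2\int\rho|\nabla k|^2-C\beta\int|\sinh\beta w|,\end{aligned}$$
with $C$ independent of $\beta\ge1$. Fix $\beta\ge2n$ so that $\beta^2/2-C\beta\ge1$.

We have $\rho(T)=1$ and $|\sinh\beta w|\le(\rho-1)+\sqrt{2(\rho-1)}$. Integrating over the intervals $[t,T]$ gives
$$\mathcal E_w+\mathcal D_w\le C\mathcal D_k+CT\big(\mathcal E_w+\sqrt{V\mathcal E_w}\big).$$
Since $T\le\varepsilon$ is small and $T^2V=\eta^2$, Young's inequality yields
$$\mathcal E_w+\mathcal D_w\le C(\mathcal D_k+\eta^2).\tag{12}$$

*The forward equation.* Write $\rho'=\beta\sinh\beta w$. By (8),
$$\frac d{dt}\int\rho|k|^2=\int\Big(-2\big\langle\nabla(\rho k),\nabla k+A_1\big\rangle+2\rho\langle k,B_1\rangle+\big\langle\nabla(\rho'|k|^2),\kappa\nabla w-A_2\big\rangle+\rho'|k|^2B_2\Big).$$
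Every term other than $-2\rho|\nabla k|^2$ contains an undifferentiated factor $k$. Hence
$$\frac d{dt}\int\rho|k|^2\le-2\int\rho|\nabla k|^2+C\varepsilon\int\rho|\xi|^2+C\int\rho|k| .$$
At time $\tau$ we have $\int\rho|k|^2\le\eta^2+\varepsilon^2\mathcal E_w$. At all times $\int\rho|k|\le\sqrt{\mathcal E_k(V+\mathcal E_w)}$. Integrating over the intervals $[\tau,t]$ and using Young's inequality, we get
$$\mathcal E_k+\mathcal D_k\le C\eta^2+C\varepsilon(\mathcal E_w+\mathcal D_w+\mathcal D_k).\tag{13}$$
Insert (12) into (13) and absorb $C\varepsilon\mathcal D_k$. This bounds $\mathcal E_k+\mathcal D_k$ by $C\eta^2$, and (12) bounds the remaining terms. ∎

## 5. Proof of Theorem 5

If $h=g$, take $u=1$. Otherwise take the solution constructed above, and put
$$u=e^{\kappa w(\tau)/2},\qquad\text{so that}\qquad G(\tau)=u^{4/(n-2)}h .$$
Since $(e^{nw}-1)^2\le2(\cosh(2nw)-1)\le2(\rho-1)$, Lemma 8 gives $\|u^p-1\|_{L^2}\le C(n)\eta$.

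Fix a smooth $v\ge0$. From now on constants may depend on $g$ and $v$, but not on $h$. Note that $\eta\le\varepsilon_n\sqrt V$, so $\eta^2\le C\eta$. Put $\varphi=v^2$ and
$$J(t)=\int\varphi\,R_{G(t)}\,d\mu_{G(t)} .$$
By conformal covariance and $|u^2-1|\le|u^p-1|$,
$$Q_h(uv)=Q_{G(\tau)}(v)=a\int u^2|dv|_h^2\,d\mu_h+J(\tau)\le a\int|dv|^2+C\eta+J(\tau).\tag{14}$$
It remains to estimate $J(\tau)$.

**Step 1: $J$ is almost increasing.** The first variation of $\int\varphi R_G\,d\mu_G$ in the direction $\dot G$ is
$$\int\big\langle-\varphi S+\nabla_G^2\varphi-(\Delta_G\varphi)G,\ \dot G\big\rangle_G\,d\mu_G .$$
In the direction $\mathcal L_XG$ it equals $-\int X(\varphi)R_G\,d\mu_G$, by diffeomorphism invariance. Also $R_G=-\frac2\kappa e^{-2w}\operatorname{tr}_\gamma S$. So (7) gives
$$J'=2\int e^{\kappa w}\Big(v^2|S|_\gamma^2-\langle\Theta,S\rangle_\gamma\Big)d\mu_\gamma,\qquad\Theta=\nabla_G^2\varphi-\Big(\operatorname{tr}_\gamma\nabla_G^2\varphi+\frac{X(\varphi)}\kappa\Big)\gamma .\tag{15}$$

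Since $v\ge0$, Taylor's formula along geodesics gives $|dv|^2\le2v\sup|\nabla^2v|$. Hence $|d\varphi|+|\nabla^2\varphi|\le Cv$. Both $X$ and $\nabla^G-\nabla$ are bounded by $C|\xi|$, so
$$|\Theta|\le Cv(1+|\xi|).$$
Complete the square in $v|S|_\gamma$ in (15), and use $e^{\kappa w}\le2\rho$. This gives
$$J'\ge-C\int\rho\,(1+|\xi|^2).$$
By Lemma 8, for every $t\in[\tau,T]$,
$$J(\tau)\le J(t)+C(T+\eta^2)\le J(t)+C\eta.\tag{16}$$

**Step 2: a good time.** By Lemma 8 there is $t_1\in[T/2,T]$ with
$$\int|\xi(t_1)|^2\le C\eta^2/T\le C\eta .$$
Since $w(T)=0$ and $|\partial_tw|\le C(n)\varepsilon/t$, we have $|w(t_1)|\le C(n)\varepsilon$. So, for $\varepsilon_n$ small, the tensor $m=G(t_1)-g$ satisfies
$$|m|\le C(n)(|k|+|w|)\le\tfrac12,\qquad|\nabla m|\le C(n)|\xi| .$$
Since $w^2\le\rho-1$, Lemma 8 gives $\|m\|_{L^2}\le C\eta$. Now (3) yields
$$J(t_1)\le\int v^2R_g\,d\mu_g+C\eta .$$
Together with (14) and (16), this proves $Q_h(uv)\le Q_g(v)+C\eta$. Every smallness condition on $\varepsilon$ depended only on $n$. ∎

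## 6. Proofs of Theorem 2, Corollary 3 and Theorem 4

### Localization

Let $M$ be arbitrary, let $h_i\rightsquigarrow g$, and let $0\le v\in C_c^\infty(M)$. We claim that there are smooth $v_i\ge0$ with
$$\operatorname{supp}v_i=\operatorname{supp}v,\qquad v_i\to v\text{ in }L^p,\qquad\limsup_iQ_{h_i}(v_i)\le Q_g(v).\tag{17}$$

Choose a compact smooth domain $\Omega$ whose interior contains $\operatorname{supp}v$. Choose a cutoff $0\le\chi\le1$ supported in that interior and equal to $1$ near $\operatorname{supp}v$. On the double of $\Omega$, take a metric $\hat g$ that agrees with $g$ near $\operatorname{supp}\chi$.

For large $i$, Theorem 5 applies to $\hat g$ and $\hat h_i=\hat g+\chi(h_i-g)$, and produces functions $u_i$. Put $v_i=u_iv$. Then (17) follows, because $\hat h_i=h_i$ near $\operatorname{supp}v$ and $|u_i-1|^p\le|u_i^p-1|$.

On $\operatorname{supp}v$, the densities $d\mu_{h_i}/d\mu_g$ are uniformly bounded and tend to $1$ in measure. Hence, for every continuous $f$,
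$$\|v_i\|_{L^p(h_i)}\to\|v\|_{L^p(g)},\qquad\int fv_i^2\,d\mu_{h_i}\to\int fv^2\,d\mu_g.\tag{18}$$

### Proof of Theorem 2

By (17) and (18), $\limsup_iY_M(h_i)\le E_g(v)$ for every test function $v$. Take the infimum over $v$. Since the compact-open $C^0$ topology is metrizable, upper semicontinuity follows.

If $M$ is closed and connected, the solution of the Yamabe problem [LP] gives a smooth $v>0$ with $\|v\|_p=1$ and $Q_g(v)=Y_M(g)$. By Theorem 5,
$$Q_h(uv)\le Y_M(g)+C\eta,\qquad\int(uv)^p\,d\mu_h=1+O(\eta).$$
This proves the estimate for $\eta\le\eta_0(g)$. For $\eta\ge\eta_0(g)$ it follows from $Y_M(h)\le Y(S^n)$, after enlarging $C(g)$. ∎

### Proof of Corollary 3

Theorem 2 gives the required upper bound on $Y_M(h)$ when $\delta$ is small enough. If $Y_M(g)=-\infty$, nothing more is needed. Otherwise, (5) gives the lower bound once $\|\omega\delta\|_\infty$ and $\|\delta\|_{L^{n/2}}$ are small. ∎

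### Proof of Theorem 4

Write $Q_g^c(v)=\int(c|dv|_g^2+R_gv^2)\,d\mu_g$.

**The case $0\le c\le a$.** Let $v\ge0$, and let $v_i$ be as in (17). We first show that
$$\liminf_i\int|dv_i|_{h_i}^2\,d\mu_{h_i}\ge\int|dv|^2.\tag{19}$$
The integral on the left equals $\|L_i\,dv_i\|_{L^2(g)}^2$, where the $L_i$ are positive symmetric endomorphisms. On $\operatorname{supp}v$ they and their inverses are uniformly bounded, and $L_i\to\mathrm{Id}$ in measure. Along any subsequence on which the integrals are bounded, $dv_i\rightharpoonup dv$ in $L^2$, and hence $L_i\,dv_i\rightharpoonup dv$. Weak lower semicontinuity of the norm gives (19).

Now $Q^c_{h_i}(v_i)=Q_{h_i}(v_i)-(a-c)\int|dv_i|_{h_i}^2d\mu_{h_i}$, with $a-c\ge0$. So (17), (18) and (19) give
$$\int fv^2\,d\mu_g\le\limsup_iQ^c_{h_i}(v_i)\le Q_g^c(v).$$
For $v$ of arbitrary sign, apply this to $\sqrt{v^2+s^2}-s$ and let $s\downarrow0$.

**The case $c>a$.** Let $g$ be the standard flat metric on $\mathbb R^n/(2\pi\mathbb Z)^n$. Put
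$$\psi=\frac{\sin(jx_1)}j,\qquad h_j=e^{4\psi/(n-2)}g,\qquad\vartheta=1-\frac ac>0 .$$
Then $h_j\to g$ uniformly. Write an arbitrary smooth function as $v=e^{-a\psi/c}y$. By conformal covariance,
$$Q^c_{h_j}(v)=a\int|d(e^\psi v)|^2+(c-a)\int e^{2\psi}|dv|^2=\int e^{2\vartheta\psi}\Big(c|dy|^2+a\vartheta\cos^2(jx_1)\,y^2\Big).$$
The cross terms cancel because $a\vartheta=(c-a)a/c$.

Integration by parts gives $\big|\int\cos(2jx_1)\,y^2\big|\le j^{-1}\int|y||dy|$. Since $\psi\to0$ uniformly, it follows that
$$Q^c_{h_j}(v)\ge\Big(\frac{a\vartheta}2-o(1)\Big)\int v^2\,d\mu_{h_j},$$
uniformly in $v$. Thus $-c\Delta_{h_j}+R_{h_j}\ge a\vartheta/4>0$ for large $j$, whereas the first eigenvalue of $-c\Delta_g+R_g$ is $0$. ∎
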